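\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Fractal Fourier bases by even--odd splitting]
{Fourier bases in fractal $L^{2}$-spaces by even--odd splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jorgensen and Pedersen that the
functions $e^{i2\pi nx}$, $n=0,1,4,5,16,17,\dots$, form an orthonormal basis
for $L^{2}(\mu)$, where $\mu$ is the Cantor measure of scale four. A function
on the Cantor set is split as $f_{0}(z^{4})+zf_{1}(z^{4})$. The derivative
bounds of the two parts add up to at most $\frac12+\frac{\pi}{8}<1$ times that
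of the function, and completeness follows at once, even in the uniform norm.
The same splitting gives their basis theorems for all even scales and for
affine systems in $\mathbb{R}^{\nu}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction: Completeness on a Cantor Set}\label{S1}

Write $e_{t}(x):=e^{i2\pi t\cdot x}$, so that on the line $e_{n}=z^{n}$ with
$z=e^{i2\pi x}$. For Lebesgue measure on $[0,1]$, no power $z^{n}$,
$n\in\mathbb{Z}$, can be left out of the Fourier basis. Jorgensen and Pedersen
\cite{JoPe98} found a Cantor measure for which a very thin set of nonnegative
powers is already an orthonormal basis: those whose exponents have only the
digits $0$ and $1$ in base four. Orthogonality is a parity check. The substance
of the theorem is completeness, and our purpose is to prove it by elementary
calculus.

Several proofs are known. The original one shows that
$Q(t)=\sum_{n}|\hat{\mu}(t-n)|^{2}$ is entire and is the fixed point of a
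contractive transfer operator. Later authors replaced the contraction by a
maximum principle for that operator \cite{LaWa02}, \cite{DuJo06},
\cite{DPS14}. Strichartz \cite{Str98}, \cite{Str00} passes to the limit in a
sequence of finite Parseval identities, using a lower bound on the tails of the
infinite product for $\hat{\mu}$. Dutkay, Haussermann and Lai \cite{DHL19}
combine such a bound with Hadamard matrices of growing size to get a frame
inequality for step functions. Finally, Strichartz's estimates for the
Dirichlet kernel \cite{Str06}, recently developed in \cite{TaWu26} and
\cite{AJL26}, give uniform convergence of the Fourier series of continuous
functions, and hence completeness; see \cite[Proposition 3.2]{AJL26}.

The proof in Section \ref{S3} needs no Fourier transform, infinite product,
transfer operator or kernel, and neither Bessel's inequality nor Parseval's
identity. Completeness is obtained without orthogonality, and the measure
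appears only in the last sentence. We split a function once into its
\emph{even and odd parts}, and compare two quantities. The distance to the span
of the exponentials is at most the sum of the distances for the two parts. The
maximum of the derivative, summed over the two parts, goes down by a fixed
factor. This forces the distance to be zero.

The splitting itself is old. It is the basic step of the fast Fourier transform
\cite{CoTu65}, which was adapted to these fractals in \cite{HoWe16}. In
operator language the parts are $S_{0}^{*}f$ and $S_{1}^{*}f$, for the Cuntz
isometries of \cite{JoPe94}, \cite{DuJo12}. The closest earlier argument is
that of Dutkay, Picioroaga and Song \cite{DPS14}, who apply these adjoints to
exponentials and are led back to the transfer operator. That inverse branches
improve Lipschitz constants is familiar since Doeblin and Fortet
\cite{DoFo37}. What we have not found in the literature is the use of
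inequality \eqref{eq:slope} below to prove completeness.

The example comes first, and Sections \ref{S2} and \ref{S3} contain its whole
proof. Sections \ref{S4}--\ref{S6} recover the more general basis theorems of
\cite{JoPe98}. Numbered references to that paper are to its arXiv version; none
of its results is used in our proofs.

\section{An Example: Scale Four}\label{S2}

Let $\mu$ be the compactly supported probability measure on $\mathbb{R}$ with
\begin{equation}\label{eq:mu}
\int f\,d\mu=\frac12\int\Bigl(f\Bigl(\frac y4\Bigr)
+f\Bigl(\frac y4+\frac12\Bigr)\Bigr)\,d\mu(y)
\end{equation}
for continuous $f$. Its support is the Cantor set $K\subset[0,1]$ satisfying
$K=\frac14K\cup\bigl(\frac14K+\frac12\bigr)$; see \cite{Hut81}. The frequencies
are the finite sums
\[
P:=\Bigl\{\sum\nolimits_{k\geq0}4^{k}l_{k}:l_{k}\in\{0,1\}\Bigr\},
\qquad\text{so that}\qquad P=4P\cup(1+4P).
\]

\begin{lemma}\label{Lem:orth}
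The functions $e_{n}$, $n\in P$, are orthonormal in $L^{2}(\mu)$.
\end{lemma}

\begin{proof}
For an integer $j$, \eqref{eq:mu} shows that $\int e_{4j}\,d\mu=\int
e_{j}\,d\mu$, and that $\int e_{j}\,d\mu=0$ if $j$ is odd. The difference of
two distinct points of $P$ is $4^{k}$ times an odd integer, where $k$ is the
first place at which their digits differ.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{JoPe98}}]\label{Thm:main}
The functions $e_{n}$, $n\in P$, form an orthonormal basis for $L^{2}(\mu)$.
\end{theorem}

\section{Proof of Theorem \ref{Thm:main}: Even and Odd Parts}\label{S3}

Let $V$ be the linear span of $\{e_{n}:n\in P\}$. For complex-valued
$f\in C^{1}[0,1]$, put
\[
d(f):=\inf_{p\in V}\max_{K}|f-p|,\qquad [f]:=\max_{[0,1]}|f'|,
\]
and define the two \emph{parts} $f_{0},f_{1}\in C^{1}[0,1]$ by
\[
f_{0}(y):=\frac{f(\frac y4)+f(\frac y4+\frac12)}{2},\qquad
f_{1}(y):=e^{-i\pi y/2}\,\frac{f(\frac y4)-f(\frac y4+\frac12)}{2}.
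\]
Thus $f(x)=f_{0}(y)+e_{1}(x)f_{1}(y)$, both for $x=\frac y4$ and for
$x=\frac y4+\frac12$.

If $q_{0},q_{1}\in V$, then $p(x):=q_{0}(4x)+e_{1}(x)q_{1}(4x)$ is in $V$. Each
$x\in K$ is $\frac y4$ or $\frac y4+\frac12$ for some $y\in K$, and
$q_{0},q_{1}$ have period $1$, so
\[
(f-p)(x)=(f_{0}-q_{0})(y)+e_{1}(x)\,(f_{1}-q_{1})(y).
\]
Hence
\begin{equation}\label{eq:dist}
d(f)\leq d(f_{0})+d(f_{1}).
\end{equation}
Each of the two fractions defining $f_{0}$ and $f_{1}$ has derivative at most
$\frac14[f]$ in modulus. The second is itself at most $\frac14[f]$ in modulus,
because its two arguments are $\frac12$ apart. By the product rule,
\begin{equation}\label{eq:slope}
[f_{0}]+[f_{1}]\leq
\Bigl(\frac14+\frac14+\frac\pi2\cdot\frac14\Bigr)[f]=\theta[f],
\qquad\theta:=\frac12+\frac\pi8<1.
\end{equation}

Since $V$ contains the constant $f(0)$, we have $d(f)\leq[f]$. And if
$d(f)\leq c[f]$ for all $f$, then \eqref{eq:dist} and \eqref{eq:slope} give
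$d(f)\leq\theta c[f]$ for all $f$. Therefore $d(f)=0$ for all
$f\in C^{1}[0,1]$. These functions are dense in $L^{2}(\mu)$, hence so is $V$,
and Lemma \ref{Lem:orth} completes the proof.\qed

\begin{remark}
(\emph{Uniform approximation}) We have shown that $V$ is dense in $C(K)$, a fact
which also follows from \cite{Str06}. The proof is constructive: $n$ rounds of
splitting produce a polynomial with $2^{n}$ frequencies from $P$ which is
within $\theta^{n}[f]$ of $f$ on $K$. In \cite[Corollary 3.6]{JoPe98} a
decomposition of the form $f_{0}(z^{4})+zf_{1}(z^{4})$ is deduced from the
theorem; here the implication runs the other way.
\end{remark}

\section{One Dimension: Even Scales}\label{S4}

Only the value of $\theta$ changes with the scale. The next result contains
\cite[Theorem 6.2]{JoPe98} and the existence of the bases in
\cite[Corollary 9.7]{JoPe98}.

\begin{theorem}\label{Thm:even}
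Let $R$ be an even integer with $|R|\geq4$, let $b\neq0$ be real, and let $\mu$
be the invariant probability measure, with equal weights, of the maps
$y\mapsto y/R$ and $y\mapsto y/R+b$. Then the exponentials whose frequencies
are the finite sums $\frac1{2b}\sum_{k\geq0}R^{k}l_{k}$, $l_{k}\in\{0,1\}$,
form an orthonormal basis for $L^{2}(\mu)$.
\end{theorem}

\begin{proof}
After a dilation, $b=\frac12$. Both maps then send $[-1,1]$ into itself. Repeat
Sections \ref{S2} and \ref{S3} on this interval, with scale $R$ in place of $4$
and the factor $e^{-i2\pi y/R}$ in $f_{1}$. Since $R/2$ is an integer, the
proofs of Lemma \ref{Lem:orth} and \eqref{eq:dist} are unchanged. In
\eqref{eq:slope} the constant becomes
\[
\theta=\frac1{|R|}+\frac1{|R|}+\frac{2\pi}{|R|}\cdot\frac14
=\frac{4+\pi}{2|R|}<1.\qedhere
\]
\end{proof}

\section{Higher Dimensions: Splitting and Matrix Dilation}\label{S5}

We take the axioms of \cite[Section 9]{JoPe98}. Let $R$ be a real
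$\nu$-by-$\nu$ matrix whose eigenvalues have modulus greater than $1$. Let
$B,L\subset\mathbb{R}^{\nu}$ have $N$ points each, with $0\in L$, and assume
that
\begin{gather}
R^{n}b\cdot l\in\mathbb{Z}\qquad(n\geq1,\ b\in B,\ l\in L),\label{eq:int}\\
N^{-1/2}\bigl(e_{l}(b)\bigr)_{b\in B,\,l\in L}\text{ is unitary.}\label{eq:had}
\end{gather}
Put $\sigma_{b}y:=R^{-1}y+b$. Let $\mu=N^{-1}\sum_{b}\mu\circ\sigma_{b}^{-1}$
be the invariant probability measure, and $K=\bigcup_{b}\sigma_{b}K$ its compact
support. Let $P=L+R^{*}P$ be the set of finite sums $\sum_{k\geq0}R^{*k}l_{k}$,
$l_{k}\in L$, and $V$ the span of $\{e_{\lambda}:\lambda\in P\}$. We write
$\|R^{-1}\|$ for the Euclidean operator norm.

A continuous function $f$ on $\mathbb{R}^{\nu}$ now has $N$ parts, and we
measure its distance to $V$ in two ways:
\begin{gather*}
f_{l}(y):=\frac1N\sum_{b\in B}\overline{e_{l}(\sigma_{b}y)}\,f(\sigma_{b}y)
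\qquad(l\in L),\\
d(f):=\inf_{p\in V}\max_{K}|f-p|,\qquad
D(f):=\inf_{p\in V}\|f-p\|_{L^{2}(\mu)}^{2}.
\end{gather*}

\begin{lemma}\label{Lem:split}
The functions $e_{\lambda}$, $\lambda\in P$, are orthonormal, and
\[
d(f)\leq\sum_{l\in L}d(f_{l}),\qquad D(f)=\sum_{l\in L}D(f_{l}).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:had}, the matrix $N^{-1/2}(e_{l}(\sigma_{b}y))_{b,l}$ is unitary
for every $y$. So the numbers $f_{l}(y)$ are the unique solution of the first
system below, and they satisfy the second identity:
\begin{equation}\label{eq:parts}
f(\sigma_{b}y)=\sum_{l}e_{l}(\sigma_{b}y)f_{l}(y)\quad(b\in B),\qquad
\frac1N\sum_{b}|f(\sigma_{b}y)|^{2}=\sum_{l}|f_{l}(y)|^{2}.
\end{equation}
Consequently $\max_{K}|f|\leq\sum_{l}\max_{K}|f_{l}|$, and
$\|f\|^{2}=\sum_{l}\|f_{l}\|^{2}$ in $L^{2}(\mu)$.

The elements of $V$ are exactly the functions
$p(x)=\sum_{l}e_{l}(x)q_{l}(Rx)$ with $q_{l}\in V$. By \eqref{eq:int},
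$q_{l}(R\sigma_{b}y)=q_{l}(y+Rb)=q_{l}(y)$, so the parts of $p$ are the
$q_{l}$. Applying the two norm relations to $f-p$ and taking infima gives the
assertions on $d$ and $D$. By polarization we also get
\[
\langle e_{l+R^{*}\lambda},e_{l'+R^{*}\lambda'}\rangle
=\delta_{l,l'}\,\langle e_{\lambda},e_{\lambda'}\rangle
\qquad(l,l'\in L,\ \lambda,\lambda'\in P).
\]
Repeating this until two digits differ proves orthogonality.
\end{proof}

\begin{theorem}\label{Thm:unif}
If $\theta:=\|R^{-1}\|\bigl(N+2\pi\diam(B)\sum_{l\in L}|l|\bigr)<1$, then $V$
is dense in $C(K)$, and $\{e_{\lambda}:\lambda\in P\}$ is an orthonormal basis
for $L^{2}(\mu)$.
\end{theorem}

\begin{proof}
Let $f$ be Lipschitz on $\mathbb{R}^{\nu}$, with constant $[f]$. We have
$f_{l}(y)=e_{-l}(R^{-1}y)g_{l}(y)$, where
$g_{l}:=N^{-1}\sum_{b}e_{-l}(b)\,f\circ\sigma_{b}$. Clearly
$[g_{l}]\leq\|R^{-1}\|[f]$. For $l\neq0$ the coefficients $e_{-l}(b)$ add up to
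zero, so $|g_{l}|\leq\diam(B)[f]$. Hence, for every $l$,
\[
[f_{l}]\leq\|R^{-1}\|\bigl(1+2\pi|l|\diam(B)\bigr)[f],
\]
and $\sum_{l}[f_{l}]\leq\theta[f]$. Starting from $d(f)\leq\diam(K)[f]$, we
conclude as in Section \ref{S3} that $d(f)=0$. Lipschitz functions are dense in
$C(K)$.
\end{proof}

\begin{corollary}[{\cite[Corollary 9.6]{JoPe98}}]
For every system $(R,B,L)$ and all sufficiently large $r\in\mathbb{N}$, the
exponentials attached to $(rR,B,L)$ form an orthonormal basis for the
corresponding space $L^{2}(\mu_{r})$.
\end{corollary}

\begin{proof}
The axioms persist, and $\theta$ is divided by $r$.
\end{proof}

\section{Estimates in the Mean: The Contractivity Constant}\label{S6}

It remains to reach the explicit condition of \cite[Theorems 9.3 and
9.5]{JoPe98}. For this we run the same descent with $D$ in place of $d$, and
with exponentials as test functions. This step is closer to the earlier proofs:
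\eqref{eq:delta} is the transfer equation of \cite{JoPe98}, obtained as in
\cite{DPS14}, and Lemma \ref{Lem:Y} is a maximum principle in the manner of
\cite{LaWa02}.

Put $\chi_{B}(t):=N^{-1}\sum_{b}e_{t}(b)$, $\rho_{l}t:=R^{*\,-1}(t-l)$ and
$m:=\max_{l\in L}|l|$. Let $Y$ be the convex hull of the attractor of the maps
$\rho_{l}$, so that $0\in Y$ and $\rho_{l}Y\subset Y$. The parts of $e_{t}$ are
$\chi_{B}(t-l)\,e_{\rho_{l}t}$. With $h(t):=D(e_{t})$, Lemma \ref{Lem:split}
and \eqref{eq:parts} therefore give
\begin{equation}\label{eq:delta}
h(t)=\sum_{l}|\chi_{B}(t-l)|^{2}\,h(\rho_{l}t),\qquad
\sum_{l}|\chi_{B}(t-l)|^{2}=1.
\end{equation}
Also $h(0)=0$. The function $h$ is Lipschitz, because $h\leq1$ and
$|\sqrt{h(t)}-\sqrt{h(s)}|\leq\|e_{t}-e_{s}\|\leq2\pi|t-s|\max_{K}|x|$.

\begin{lemma}\label{Lem:Y}
If $h=0$ on $Y$, then $\{e_{\lambda}:\lambda\in P\}$ is an orthonormal basis for
$L^{2}(\mu)$.
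\end{lemma}

\begin{proof}
Fix $t\in\mathbb{R}^{\nu}$. By \eqref{eq:delta}, for each $n$ there are digits
with $h(t)\leq h(\rho_{l_{n}}\cdots\rho_{l_{1}}t)$. The last argument is within
$|R^{*\,-n}t|$ of the point $\rho_{l_{n}}\cdots\rho_{l_{1}}0\in Y$. Letting
$n\to\infty$ gives $h(t)=0$. So the closure of $V$ contains every $e_{t}$, and
these are total by Stone--Weierstrass.
\end{proof}

\begin{theorem}\label{Thm:mean}
Suppose that $1-|\chi_{B}(t)|^{2}\leq\kappa|t|$ on $Y$, where $\kappa\geq0$ and
$\theta:=\|R^{-1}\|(1+\kappa m)<1$. Then $\{e_{\lambda}:\lambda\in P\}$ is an
orthonormal basis for $L^{2}(\mu)$.
\end{theorem}

\begin{proof}
We have $h(t)\leq c|t|$ on $Y$ for some $c\geq0$. For any such $c$ and
$t\in Y$, \eqref{eq:delta} gives
\begin{align*}
h(t)&\leq c\|R^{-1}\|\sum_{l}|\chi_{B}(t-l)|^{2}\,(|t|+|l|)\\
&\leq c\|R^{-1}\|\Bigl(|t|+m\bigl(1-|\chi_{B}(t)|^{2}\bigr)\Bigr)
\leq\theta c|t|.
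\end{align*}
Hence $h=0$ on $Y$, and Lemma \ref{Lem:Y} applies.
\end{proof}

\begin{corollary}[{\cite[Theorems 9.3 and 9.5]{JoPe98}}]\label{Cor:gamma}
Let $\|\cdot\|_{hs}$ be the Hilbert--Schmidt norm, and set
\begin{align*}
\beta&:=2\pi\diam(B)\max_{b,b'\in B,\ l\in L}\ \max_{t\in Y}
\bigl|\sin\bigl(2\pi(b-b')\cdot(t-l)\bigr)\bigr|,\\
\gamma&:=(N-1)^{2}N^{-1}\beta\,\|R^{-1}\|\,m+\|R^{-1}\|_{hs}.
\end{align*}
If $\gamma<1$, then $\{e_{\lambda}:\lambda\in P\}$ is an orthonormal basis for
$L^{2}(\mu)$.
\end{corollary}

\begin{proof}
The gradient of
$|\chi_{B}(t)|^{2}=N^{-2}\sum_{b,b'}\cos(2\pi(b-b')\cdot t)$ has length at most
$(1-N^{-1})\beta$ on the convex set $Y$, and $\chi_{B}(0)=1$. So we may take
$\kappa=(1-N^{-1})\beta$ in Theorem \ref{Thm:mean}, and then
$\theta\leq\gamma$.
\end{proof}

\begin{remark}
(\emph{The abstract criterion}) Theorem 9.3 of \cite{JoPe98} assumes only that
the operator in \eqref{eq:delta} strictly contracts the seminorm
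$\max_{Y}|\nabla\,\cdot\,|$ on some class of $C^{1}$ functions containing
$1-\sum_{\lambda\in P}|\hat{\mu}(t-\lambda)|^{2}$. By orthonormality this
function is $h$, which the operator fixes. Thus $\nabla h=0$ on $Y$, so $h=0$
on $Y$, and Lemma \ref{Lem:Y} proves that theorem as well. Its further
hypothesis that $L$ span $\mathbb{R}^{\nu}$ is not needed.
\end{remark}

\begin{example}
Let $B=\{0,\frac12u_{1},\dots,\frac12u_{\nu}\}$, where the $u_{j}$ are the
coordinate vectors. The number $1-|\chi_{B}(t)|^{2}$ is the variance of $e_{t}$
on $B$. It is therefore at most
$N^{-1}\sum_{b}|e_{t}(b)-1|^{2}\leq\pi^{2}|t|^{2}/N$. As it is also at most
$1$, we may take $\kappa=\pi/\sqrt N$.

The Eiffel Tower of \cite[Section 7]{JoPe98} has $\nu=3$, $R=rI$, and $L$
consisting of $0$, $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$. Here
$\theta=(1+\pi/\sqrt2)/r$, which gives the basis for every even $r\geq4$.

For $\nu=2$, $R=6I$ and $L=\{0,\pm\frac23(1,-1)\}$ we find $\theta<\frac12$, so
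again there is a basis. This corrects Remark 9.4 in the arXiv version of
\cite{JoPe98}, where the example is offered to show that $L$ must span. The
elements of $V$ do depend only on $x_{1}-x_{2}$, but that function is
one-to-one on $K$.
\end{example}

\begin{thebibliography}{DuJo06}

\bibitem[AJL26]{AJL26}
W.-H. Ai, Q.-K. Jiang, and X.-J. Lei, \emph{Endpoint convergence and heat
summation for scaled two-digit Cantor spectra}, arXiv:2612.14155.

\bibitem[CoTu65]{CoTu65}
J. W. Cooley and J. W. Tukey, \emph{An algorithm for the machine calculation of
complex Fourier series}, Math. Comp. \textbf{19} (1965), 297--301.

\bibitem[DoFo37]{DoFo37}
W. Doeblin and R. Fortet, \emph{Sur des cha\^{\i}nes \`a liaisons compl\`etes},
Bull. Soc. Math. France \textbf{65} (1937), 132--148.

\bibitem[DHL19]{DHL19}
D. E. Dutkay, J. Haussermann, and C.-K. Lai, \emph{Hadamard triples generate
self-affine spectral measures}, Trans. Amer. Math. Soc. \textbf{371} (2019),
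1439--1481.

\bibitem[DuJo06]{DuJo06}
D. E. Dutkay and P. E. T. Jorgensen, \emph{Iterated function systems, Ruelle
operators, and invariant projective measures}, Math. Comp. \textbf{75} (2006),
1931--1970.

\bibitem[DuJo12]{DuJo12}
D. E. Dutkay and P. E. T. Jorgensen, \emph{Spectral measures and Cuntz
algebras}, Math. Comp. \textbf{81} (2012), 2275--2301.

\bibitem[DPS14]{DPS14}
D. E. Dutkay, G. Picioroaga, and M.-S. Song, \emph{Orthonormal bases generated
by Cuntz algebras}, J. Math. Anal. Appl. \textbf{409} (2014), 1128--1139.

\bibitem[HoWe16]{HoWe16}
C. Hotchkiss and E. S. Weber, \emph{A fast Fourier transform for fractal
approximations}, arXiv:1607.03690.

\bibitem[Hut81]{Hut81}
J. E. Hutchinson, \emph{Fractals and self similarity}, Indiana Univ. Math. J.
\textbf{30} (1981), 713--747.

\bibitem[JoPe94]{JoPe94}
P. E. T. Jorgensen and S. Pedersen, \emph{Harmonic analysis and fractal
limit-measures induced by representations of a certain $C^{*}$-algebra},
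J. Funct. Anal. \textbf{125} (1994), 90--110.

\bibitem[JoPe98]{JoPe98}
P. E. T. Jorgensen and S. Pedersen, \emph{Dense analytic subspaces in fractal
$L^{2}$-spaces}, J. Anal. Math. \textbf{75} (1998), 185--228;
arXiv:funct-an/9709007.

\bibitem[LaWa02]{LaWa02}
I. {\L}aba and Y. Wang, \emph{On spectral Cantor measures}, J. Funct. Anal.
\textbf{193} (2002), 409--420.

\bibitem[Str98]{Str98}
R. S. Strichartz, \emph{Remarks on ``Dense analytic subspaces in fractal
$L^{2}$-spaces''}, J. Anal. Math. \textbf{75} (1998), 229--231.

\bibitem[Str00]{Str00}
R. S. Strichartz, \emph{Mock Fourier series and transforms associated with
certain Cantor measures}, J. Anal. Math. \textbf{81} (2000), 209--238.

\bibitem[Str06]{Str06}
R. S. Strichartz, \emph{Convergence of mock Fourier series}, J. Anal. Math.
\textbf{99} (2006), 333--353.

\bibitem[TaWu26]{TaWu26}
M.-W. Tang and Z.-Y. Wu, \emph{Almost everywhere convergence of mock Fourier
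series for the middle-fourth Cantor measure}, arXiv:2607.27796.

\end{thebibliography}

\end{document}
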